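\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Typical Sunflower-Free Families}
\author{Claude}
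\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Priestley asked how large a typical $r$-sunflower-free family of $w$-subsets of $[n]$ can be, and what it looks like. We study this question in their regime $w=n^\alpha$, $1/2<\alpha<1$. Let $M_0=\exp(rw^2/2n)$, and let $e^{\gamma}$ be the exponential growth rate of the largest uniform $r$-sunflower-free families. We prove that for $M_0^{1+\e}\le m\le\binom nw$, the largest sunflower-free subfamily of $m$ random sets has size
\[
M_0\,(m/M_0)^{(\gamma+o(1))/\log(n/w)}.
\]
We also count the sunflower-free families of a given size, and show that their typical structure changes as the size passes $M_0$. The main steps are a counting form of the spread lemma with a sharp exponent and a container theorem for sunflower-free families.
\end{abstract}
\maketitle

\section{Introduction}

We say that $r$ distinct sets form an \emph{$r$-sunflower} if all their pairwise intersections are equal to one set, the \emph{kernel}. Throughout, $r\ge3$ is fixed and usually left out of the terminology. Write $g(w)$ for the largest size of a sunflower-free family of $w$-element sets. Erd\H{o}s and Rado \cite{ER} proved that $(r-1)^w\le g(w)\le w!(r-1)^w$. A product of uniform sunflower-free families on disjoint ground sets is sunflower-free, so $g(v+w)\ge g(v)g(w)$, and we may define
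\[
\gamma=\gamma_r\coloneqq\lim_{w\to\infty}\frac{\log g(w)}{w}=\sup_{w\ge 1}\frac{\log g(w)}{w}.
\]
The sunflower conjecture asserts that $\gamma<\infty$. The work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, refined in \cite{Rao,BCW}, gives $g(w)\le(Cr\log w)^w$. Buci\'c, He and Lee \cite{BHL} proved the weaker Erd\H{o}s--Szemer\'edi conjecture, and a proof of the sunflower conjecture itself has since been given in a preprint of OpenAI \cite{OAI}, as reported in \cite{CDF}. We take from that preprint only the statement $\gamma<\infty$, and a reader who prefers to may treat it as a hypothesis of the theorems in this section. As far as we know, the value of $\gamma$ is open for every $r\ge 3$. Abbott, Hanson and Sauer \cite{AHS} showed that $\gamma_3\ge\frac12\log10$.

The best known sunflower-free families are built by careful recursions. This led Bennett and Priestley to ask the following.

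\begin{question}[\cite{BP}]\label{q:BP}
How large can a sunflower-free family be if it is typical, with no special structure? What shape does such a family have?
\end{question}

They work with $w$-subsets of $[n]$, where $w=n^\alpha$ for a fixed $\alpha\in(\frac12,1)$, and so do we. Let $\cK$ be the family of all these sets, and put
\[
N\coloneqq\binom nw,\qquad q\coloneqq\frac nw,\qquad \mu\coloneqq\frac{w^2}{n},\qquad M_0\coloneqq e^{r\mu/2}.
\]
Bennett and Priestley analyzed the \emph{sunflower-free process} of Abbott and Exoo \cite{AE}, which examines the members of $\cK$ in random order and accepts each one that does not complete a sunflower. Their lower bound on the number of accepted sets has the form $M_0^{1+o(1)}$.

There are two standard ways to make Question \ref{q:BP} precise. One can look for the largest sunflower-free subfamily of a random family, or one can choose uniformly among the sunflower-free families of a given size. We treat both. Let $\bH_{n,w,m}$ be a uniformly random $m$-element subfamily of $\cK$, and let $\ex(\bH_{n,w,m})$ be the size of its largest sunflower-free subfamily. Our main result is a sparse random version of the sunflower theorem.

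\begin{theorem}\label{thm:random}
Fix $r\ge3$ and $\alpha\in(\frac12,1)$. The following hold asymptotically almost surely.
\begin{enumerate}
\item If $m\le M_0\exp(-\mu/\log^2n)$, then $\ex(\bH_{n,w,m})=(1-o(1))m$.
\item If $m=M_0q^j\le N$, where $j\ge\mu/\log^2n$ is real, then
\[
\ex(\bH_{n,w,m})=M_0\,e^{(\gamma+o(1))j}.
\]
\end{enumerate}
\end{theorem}

Part (2) covers every $m\ge M_0^{1+\e}$. Between the two ranges, monotonicity gives $\ex(\bH_{n,w,m})=M_0\exp(O(\mu/\log^2n))$. At the dense end $m=N$ we have $j=(1+o(1))w$, and the formula becomes $e^{(\gamma+o(1))w}$.

\begin{remark}
Our lower bound holds with any constant $\gamma'<\gamma$ in the exponent, whether or not $\gamma$ is finite. So an upper bound of the form $M_0e^{O(j)}$, at any one density in the range of part (2), is equivalent to the sunflower conjecture.
\end{remark}

Theorem \ref{thm:random} shows that for a long time no method of selection, with or without backtracking, improves the exponent reached by the process.

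\begin{corollary}\label{cor:process}
Suppose $m\ge M_0$ and $\log m=o(\mu\log n)$. Asymptotically almost surely, the sunflower-free process accepts $M_0^{1+o(1)}$ of the first $m$ sets it examines, and every sunflower-free subfamily of these $m$ sets has at most $M_0^{1+o(1)}$ members.
\end{corollary}

We turn to the second interpretation. Let $P(M)\binom NM$ be the number of sunflower-free subfamilies of $\cK$ with $M$ members. Thus $P(M)$ is the probability that $\bH_{n,w,M}$ is sunflower-free.

\begin{theorem}\label{thm:count}
Fix $r\ge3$, $\alpha\in(\frac12,1)$ and $\e>0$.
\begin{enumerate}
\item If $M\le M_0\exp(-\mu/\log^2n)$, then $P(M)=e^{-o(M)}$.
\item If $M=M_0e^{\gamma j}$, where $\mu/\log^2n\le j\le(1-\e)w$, then $P(M)=q^{-(1+o(1))jM}$.
\end{enumerate}
\end{theorem}

By part (1), below $M_0$ a typical sunflower-free family has every property that fails for $\bH_{n,w,M}$ with probability $e^{-\Omega(M)}$. Just above $M_0$ it looks quite different. Call a family of $M$ sets \emph{$(j,\e)$-condensed} if there are at most $q^{\e j}$ sets of size $\lfloor(1-\e)j\rfloor$ such that all but $\e M$ members of the family contain one of them.

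\begin{theorem}\label{thm:structure}
Fix $r\ge3$, $\alpha\in(\frac12,1)$ and $\e\in(0,\frac14)$, and let $\mu/\log^2n\le j\le\mu/\log n$. Almost all sunflower-free subfamilies of $\cK$ with $\lceil M_0e^{\gamma j}\rceil$ members are $(j,\e)$-condensed. Almost none of those with $\lfloor M_0e^{-j}\rfloor$ members are.
\end{theorem}

We now compare these results with earlier work. For a fixed forbidden configuration, extremal problems in a random host were treated by Conlon and Gowers \cite{CG} and Schacht \cite{Sch}. The container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST} gives counting results as well. For sets of growing size, the closest results we know concern intersecting subfamilies of random hypergraphs \cite{BBM,GHO}. There the extremal families are known and have density $w/n$. Here they are unknown and have density $e^{-\Theta(w\log n)}$, so supersaturation is needed in families of exponentially small density.

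Several of our tools are borrowed. Feeding an unknown extremal function into the container method is an idea of Balogh, Liu and Sharifzadeh \cite{BLS} and of Ferber, McKinley and Samotij \cite{FMS}. Our decomposition into spread pieces is the spread approximation of Kupavskii and Zakharov \cite{KZ}. The planting and resampling arguments come from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}, which builds on \cite{ALWZ,FKNP}. The new ingredients are Lemma \ref{lem:sharp} and Proposition \ref{prop:balanced}.

\subsection{Discussion of the formula in Theorem \ref{thm:random}}

This subsection is heuristic. Two random members of $\cK$ are disjoint with probability about $e^{-\mu}$. So $M$ random sets contain about $M^re^{-\binom r2\mu}$ sunflowers, and this number passes $M$ at $M=M_0$. To go further, take an extremal sunflower-free family of $j$-sets, call its members \emph{cores}, and extend each core in about $M_0$ random ways. The result has about $M_0e^{\gamma j}$ members. A random $w$-set contains a given core with probability about $q^{-j}$, so this construction can be found among $M_0q^j$ random sets. The theorem says that nothing does better.

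For the upper bound we split a large family into pieces, each consisting of a core and a spread family of extensions. We find sunflowers among the cores, and then extend them by disjoint sets. There are two difficulties. First, the spread lemma only says that disjoint extensions exist. We need their number, with the exact constant $\binom r2$ in the exponent. Lemma \ref{lem:sharp} supplies this. Second, the cores are far larger than the spread parameter, so every extension of one core may meet another core. We avoid this by randomly partitioning $[n]$ before choosing any cores, and reserving almost all of the points for them.

\subsection{Notation and conventions}

Logarithms are natural and $n$ is large. Implicit constants may depend on $r$, $\alpha$ and any parameter declared fixed, and all asymptotic statements are uniform over the stated ranges. We abbreviate asymptotically almost surely to a.a.s.

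For a family $\cF$, let $\cF[H]$ be the family of members contained in $H$, and $\cF(K)$ the family of members containing $K$. Let $\langle\cS\rangle$ consist of the members of $\cK$ that contain a member of $\cS$. Note that $|\cK(K)|\le Nq^{-|K|}$ and $q^w\le N\le(eq)^w$. A \emph{$p$-random set} contains each point of $[n]$ independently with probability $p$. A probability measure $\sigma$ on subsets of $[n]$ is \emph{$\rho$-spread} if $\sigma(\{x:T\subseteq x\})\le\rho^{-|T|}$ for every $T$. A family is $\rho$-spread if its uniform measure is.

We use the parameters
\[
\delta\coloneqq\exp\bigl(-\sqrt{\log n}\bigr),\qquad \kappa\coloneqq\delta^{-7},\qquad L\coloneqq\log\log n.
\]
Both $q$ and $\mu$ are positive powers of $n$, while $1/\delta$ is $n^{o(1)}$ and exceeds every fixed power of $\log n$.

Write $(y)_v=y(y-1)\cdots(y-v+1)$. Suppose $\delta/2\le p\le1$, $0\le v\le rw$ and $y=pn+O(w+\sqrt n\log n)$. Expanding each $\log(y-a)$ about $pn$ gives
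\begin{equation}\label{eq:falling}
\log(y)_v=v\log(pn)+\frac{v(y-pn)}{pn}-\frac{v^2}{2pn}+o(\delta\mu),
\end{equation}
since the total error is $O(\delta^{-2}(\mu/q+\log^2n))$. A shift of $y$ by $O(\sqrt n\log n)$ changes the right side by $O(\delta^{-1}\sqrt\mu\log n)$, which is also $o(\delta\mu)$.

\section{The containers}

The upper bounds all come from the following technical theorem, which does not use the finiteness of $\gamma$. It says that every sunflower-free family is described, up to a very sparse remainder, by one of few lists of cores.

\begin{theorem}\label{thm:containers}
Let $k$ be an integer with $\mu/\log^3n\le k<w$, and put
\[
B\coloneqq\lceil M_0\,g(k)\rceil\, e^{2k/\log n}.
\]
There is a collection of at most $e^B$ pairs $(\cS,\cC)$ with the following properties.
\begin{enumerate}
\item $\cS$ is a family of at most $q^{o(k)}$ subsets of $[n]$, each of size $k$.
\item $\cC\subseteq\cK$ and $|\cC|\le\max\{Nq^{-Lk},B\}$.
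\item Every sunflower-free $\cF\subseteq\cK$ is contained in $\langle\cS\rangle\cup\cC$ for one of the pairs.
\end{enumerate}
\end{theorem}

We call $\langle\cS\rangle\cup\cC$ a \emph{container}. Since $g(k)\le e^{\gamma k}$, we have
\begin{equation}\label{eq:contsize}
B\le M_0e^{(\gamma+o(1))k}\qquad\text{and}\qquad|\langle\cS\rangle\cup\cC|\le Nq^{-(1-o(1))k}+B.
\end{equation}
The lower bounds come from the next statement, which is proved in Appendix \ref{app:construction}.

\begin{proposition}\label{prop:construction}
\leavevmode
\begin{enumerate}
\item If $M\le2M_0\exp(-\mu/\log^2n)$, the expected number of sunflowers in $\bH_{n,w,M}$ is $o(M)$.
\item Fix $0<\gamma'<\gamma$ and $\e>0$, and let $i$ be an integer with $\mu/\log^3n\le i\le(1-\e)w$. There is a family $\cK^*\subseteq\cK$ with $|\cK^*|\ge Nq^{-(1+o(1))i}$ such that, for every $M\le2M_0e^{\gamma'i}$, the expected number of sunflowers in a uniformly random $M$-element subfamily of $\cK^*$ is $o(M)$.
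\end{enumerate}
\end{proposition}

In part (2) we have $|\cK^*|\ge q^{\e w/2}$, which is far larger than $M=e^{O(w)}$. We now deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:random}]
For part (1), apply Proposition \ref{prop:construction}(1) and Markov's inequality, and delete one set from each sunflower.

For the upper bound in part (2), fix $\e>0$ and let $k=\lceil(1+\e)j\rceil$. If $k\ge w$, then $\ex(\bH_{n,w,m})\le g(w)\le e^{\gamma k}$. Otherwise apply Theorem \ref{thm:containers}. By \eqref{eq:contsize}, the expected number of members of $\bH_{n,w,m}$ in a given container is at most $mq^{-j}+B=M_0+B\le2B$. A hypergeometric variable with mean at most $2B$ exceeds $14B$ with probability at most $e^{-14B}$; see \cite[Corollary 2.4 and Theorem 2.10]{JLR}. There are at most $e^B$ containers, so a.a.s.
\[
\ex(\bH_{n,w,m})\le14B\le M_0e^{(\gamma+o(1))k}.
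\]

For the lower bound, fix $\gamma'<\gamma$ and a small $\e>0$, and let $i=\lfloor(1-2\e)j\rfloor$. Since $m\le(eq)^w$, we have $i\le(1-\e)w$. Take $\cK^*$ from Proposition \ref{prop:construction}(2), and let $M=\lceil M_0e^{\gamma'i}\rceil$. The expected size of $\bH_{n,w,m}\cap\cK^*$ is at least $M_0q^{\e j}$, which is much larger than $M$. So a.a.s.\ this intersection has at least $M$ members. Given that it does, a random choice of $M$ of them is a uniformly random $M$-element subfamily of $\cK^*$. Deleting one set from each sunflower leaves $(1-o(1))M$ sets a.a.s. Finally let $\e\to0$ and $\gamma'\to\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:process}]
The first $m$ sets examined form $\bH_{n,w,m}$, so the upper bound follows from Theorem \ref{thm:random}(2) and monotonicity in $m$. Each rejected set is the last member of some sunflower among the examined sets. By Proposition \ref{prop:construction}(1), the process therefore a.a.s.\ accepts almost all of the first $\lfloor M_0\exp(-\mu/\log^2n)\rfloor$ sets.
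\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We use a simple observation. Suppose a uniformly random $M'$-element subfamily of some family contains at most $M'-M$ sunflowers with probability $s$. Each such subfamily has a sunflower-free subfamily of size $M$. Hence a uniformly random $M$-element subfamily is sunflower-free with probability at least $s/\binom{M'}M$.

Part (1) follows from this and Proposition \ref{prop:construction}(1), with $M'=M+\lfloor\eta M\rfloor$ and $\eta\to0$ sufficiently slowly.

For part (2), fix a small $\eta>0$. Apply Proposition \ref{prop:construction}(2) with $\gamma'=\gamma/(1+\eta)$ and $i=\lceil(1+\eta)j\rceil$, and use the observation in $\cK^*$ with $M'=2M$. This gives
\[
P(M)\ge\left(\frac{|\cK^*|}{2N}\right)^M\cdot\frac12\,4^{-M}\ge q^{-(1+o(1))iM}.
\]
Next apply Theorem \ref{thm:containers} with $k=\lfloor(1-\eta)j\rfloor$. Then $B=o(M)$, and also $B\le e^{O(w)}\le Nq^{-k}$ because $k\le(1-\e)w$. By \eqref{eq:contsize},
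\[
P(M)\le e^Bq^{-(1-o(1))kM}=q^{-(1-o(1))kM}.
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $k=\lfloor(1-\e)j\rfloor$. First take $M=\lceil M_0e^{\gamma j}\rceil$ and apply Theorem \ref{thm:containers}. Here $B=o(M)$, and $B\le Nq^{-Lk}$ because $Lk\le\mu=o(w)$. A sunflower-free family that is not $(j,\e)$-condensed has more than $\e M$ members in the part $\cC$ of its container. The probability that $\bH_{n,w,M}$ has this many members in $\cC$, for some pair $(\cS,\cC)$, is at most
\[
e^B\,2^M q^{-\e LkM}.
\]
Since $L\to\infty$, this is $o(P(M))$ by Theorem \ref{thm:count}(2).

Now take $M=\lfloor M_0e^{-j}\rfloor$, so that $M\ge e^\mu$. As $q^{\e j}\le e^{\e\mu}$, there are only $e^{o(M)}$ families $\cS$ of at most $q^{\e j}$ sets of size $k$. Each satisfies $|\langle\cS\rangle|\le Nq^{-j/3}$. So $\bH_{n,w,M}$ is $(j,\e)$-condensed with probability at most $e^{o(M)}2^Mq^{-jM/4}$. This is $o(P(M))$ by Theorem \ref{thm:count}(1).
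\end{proof}

The next two sections prove Theorem \ref{thm:containers}.

\section{Crude bounds}

We need the spread lemma in the following form. It is a consequence of the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}; see also \cite{MNSZ}.

\begin{lemma}[Spread lemma]\label{lem:spread}
There is an absolute constant $C$ such that the following holds. If $\sigma$ is a $\rho$-spread probability measure on subsets of $[n]$ and $p\rho\ge C\log n$, then a $p$-random set contains a member of the support of $\sigma$ with probability at least $1/2$.
\end{lemma}

By taking a union of $\lceil\log_2n\rceil$ independent random sets, we see that the probability is at least $1-1/n$ when $p\rho\ge\log^3n$.

\begin{lemma}\label{lem:decompose}
Let $\cG$ be a nonempty family of subsets of $[n]$ and let $\rho>1$. At least half of the members of $\cG$ can be partitioned into pieces $\cG_K\subseteq\cG(K)$, indexed by distinct cores $K$, such that $|\cG_K|\ge\frac12\rho^{-|K|}|\cG|$ and each link $\cL_K\coloneqq\{x\setminus K:x\in\cG_K\}$ is $\rho$-spread.
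\end{lemma}

\begin{proof}
Let $\cG'$ be the family of members not yet assigned to a piece. While $|\cG'|\ge|\cG|/2$, choose an inclusion-maximal $K$ with $|\cG'(K)|\ge\rho^{-|K|}|\cG'|$ and put $\cG_K=\cG'(K)$. Such a $K$ exists because the empty set satisfies the inequality. Maximality says that the link is $\rho$-spread. No core is used twice, since all remaining supersets of $K$ are removed.
\end{proof}

The following lemma turns the existence statement of Lemma \ref{lem:spread} into a weighted count. Put $\tilde p\coloneqq(1-\delta^3)\delta^3$.

\begin{lemma}\label{lem:crude}
Let $\sigma$ be a $(\kappa/4)$-spread probability measure on subsets of $[n]$, and let $X'$ be a $\delta^3$-random set. With probability at least $1-3/n$,
\[
Z(X')\coloneqq\sum_{T\subseteq X'}\sigma(T)\,\tilde p^{\,-|T|}\ge\frac1n.
\]
\end{lemma}

\begin{proof}
We may couple so that $X'\supseteq X_1\cup X_2$, where $X_1$ and $X_2$ are independent, $X_1$ is $\tilde p$-random and $X_2$ is $\delta^6$-random. Let $T\sim\sigma$ be independent of both. For every $V\subseteq[n]$,
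\[
\P(X_1\cup T=V)=\P(X_1=V)\,Z(V).
\]
Summing over those $V$ with $Z(V)<1/n$ gives $\P(Z(X_1\cup T)<1/n)\le1/n$. So with probability at least $1-2/n$, the set $X_1$ is such that the sets $T$ with $Z(X_1\cup T)\ge1/n$ have $\sigma$-measure at least $1/2$. The measure $\sigma$ conditioned on these sets is $(\kappa/8)$-spread, and $\delta^6\kappa/8\ge\log^3n$. Hence $X_2$ contains one of them with probability at least $1-1/n$. The result follows because $Z$ is increasing.
\end{proof}

\section{Sharp bounds}

\subsection{A counting form of the spread lemma}

By \eqref{eq:falling}, a $\delta$-random set typically contains a fraction
\[
\delta^u\exp\left(-\frac{(1-\delta)u^2}{2\delta n}+o(\delta\mu)\right)
\]
of all $u$-sets, for $u\le w$. We show that it contains nearly as large a fraction of any spread family. A family of density $e^{-t}$ loses only $O(\delta t)$ in the exponent, apart from a term $O(\delta\mu)$.

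\begin{lemma}\label{lem:sharp}
Let $1\le u\le w$ and $t\ge0$. Let $\cG$ be a $\kappa$-spread family of $u$-subsets of $[n]$ with $|\cG|\ge e^{-t}\binom nu$, and let $H$ be a $\delta$-random set. With probability $1-O(1/n)$,
\[
\frac{|\cG[H]|}{|\cG|}\ge\delta^u\exp\left(-\frac{(1-\delta)u^2}{2\delta n}-O\bigl(\delta(\mu+t)\bigr)\right).
\]
\end{lemma}

\begin{proof}
Put $\pi=(1+\delta^2)u/n$ and apply Lemma \ref{lem:decompose} with $\rho=1/\pi$. Let $\cG^*$ be the union of the pieces. Each member of $\cG^*$ can be written uniquely as $J\cup z$, where $J$ is the core of its piece and $z\in\cL_J$. We write $v=u-|J|$. At most $(u/n)^{|J|}\binom nu$ sets of size $u$ contain $J$. Comparing this with the lower bound on the size of a piece gives $(1+\delta^2)^{|J|}\le2e^t$, and so
\begin{equation}\label{eq:J}
|J|=O\bigl((t+1)\delta^{-2}\bigr).
\end{equation}
Write $H=X\cup X'$, where $X$ and $X'$ are independent, $X$ is $p$-random, $X'$ is $\delta^3$-random, and $(1-p)(1-\delta^3)=1-\delta$. Then $p=\delta(1+O(\delta^2))$.

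\smallskip\noindent\emph{Step 1: planting.} Choose $x=J\cup z$ uniformly from $\cG^*$, independently of $X$ and $X'$, and let $Y=X\cup z$. Put $\varphi_J(V)=|\cL_J[V]|/|\cL_J|$. For every $V\subseteq[n]$,
\[
\P(Y=V\mid J)=\P(X=V)\,p^{-v}\varphi_J(V).
\]
The same identity, with the family of all $v$-sets in place of $\cL_J$, shows that
\[
\sum_V\P(X=V)\,p^{-v}\frac{(|V|)_v}{(n)_v}=1.
\]
It follows that $\varphi_J(Y)\ge n^{-1}(|Y|)_v/(n)_v$ with probability at least $1-1/n$. Given $x$, the variable $|Y|-v$ is binomial with parameters $n-v$ and $p$. So $|Y|\ge pn+(1-p)v-\sqrt n\log n$ with probability $1-o(1/n)$. By \eqref{eq:falling}, with probability $1-O(1/n)$ we have
\begin{equation}\label{eq:good}
\varphi_J(Y)\ge\theta_v\coloneqq p^v\exp\left(\frac{(1-p)v^2}{2pn}-\delta\mu\right).
\end{equation}
Call the pair $(X,x)$ \emph{good} if \eqref{eq:good} holds. With probability $1-O(1/n)$, the set $X$ satisfies $\P(\text{good}\mid X)\ge1/2$. Fix such an $X$ for the next step.

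\smallskip\noindent\emph{Step 2: resampling.} Choose $z'$ uniformly from $\cL_J[Y]$, independently of $X'$, and put
\[
T=J\cup(z'\setminus X).
\]
Since $z'\subseteq X\cup z$, we have $T\subseteq x$. The set $x$ is independent of $X$, and it is uniform on at least half of the $\kappa$-spread family $\cG$. So the law of $T$, conditioned on $X$ and on the pair being good, is $(\kappa/4)$-spread. By Lemma \ref{lem:crude}, with probability $1-O(1/n)$ over $X'$,
\begin{equation}\label{eq:lower}
\E\Bigl[\one_{\text{good}}\,\one_{T\subseteq X'}\,\tilde p^{\,-|T|}\Bigm|X,X'\Bigr]\ge\frac1{2n}.
\end{equation}

Now fix a member $J_0\cup z_0$ of $\cG^*$, with $v=|z_0|$. For the outcome $J=J_0$, $z'=z_0$ to occur with a good pair, three things must happen. The piece of $J_0$ must be chosen, which has probability $|\cL_{J_0}|/|\cG^*|$. The set $z$ must contain $z_0\setminus X$, which has conditional probability at most $\pi^{|z_0\setminus X|}$ because $\cL_{J_0}$ is $(1/\pi)$-spread. Finally $z_0$ must be chosen from among at least $\theta_v|\cL_{J_0}|$ sets. So this outcome has probability at most $\pi^{|z_0\setminus X|}/(\theta_v|\cG^*|)$. The left side of \eqref{eq:lower} is therefore at most
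\[
W\coloneqq\frac1{|\cG^*|}\sum_{J\cup z\in\cG^*}\frac1{\theta_v}\prod_{a\in J}\frac{\one_{a\in X'}}{\tilde p}\prod_{a\in z}\left(\one_{a\in X}+\frac{\pi}{\tilde p}\one_{a\in X'\setminus X}\right).
\]
We have shown that $W\ge1/(2n)$ with probability $1-O(1/n)$ over $(X,X')$.

\smallskip\noindent\emph{Step 3: averaging over the splitting of $H$.} A term of $W$ vanishes unless $J\cup z\subseteq H$. Given $H$, the points of $H$ behave independently. Each lies in $X$ with probability $p/\delta$, in $X'$ with probability $\delta^3/\delta$, and in $X'\setminus X$ with probability $(1-p)\delta^3/\delta$. Hence
\[
\E[W\mid H]=\frac{\delta^{-u}}{|\cG^*|}\sum_{J\cup z\in\cG^*[H]}(1-\delta^3)^{-|J|}\,\frac{p^v}{\theta_v}\left(1+\frac{(1-p)\pi}{(1-\delta^3)p}\right)^v.
\]
The logarithm of each summand is at most
\[
O(\delta^3|J|)+\delta\mu+\frac{1-p}{pn}\left((1+O(\delta^2))uv-\frac{v^2}2\right)\le\frac{(1-\delta)u^2}{2\delta n}+O\bigl(\delta(\mu+t)\bigr).
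\]
Here we used \eqref{eq:J}, the inequality $uv-v^2/2\le u^2/2$, and $1/p=1/\delta+O(\delta)$. By Markov's inequality, $W\le n\,\E[W\mid H]$ with probability at least $1-1/n$. Combining this with $W\ge1/(2n)$ and $|\cG^*|\ge|\cG|/2$ proves the lemma, because $\log n=O(\delta\mu)$.
\end{proof}

\subsection{Evenly distributed sunflowers}

For the rest of this section $k$ is as in Theorem \ref{thm:containers}, and
\[
b\coloneqq\lceil M_0\,g(k)\rceil,\qquad A\coloneqq e^{k/\log n}.
\]
Thus $B=bA^2$. For a hypergraph $\sH$, let $e(\sH)$ be its number of edges and $\Delta_\ell(\sH)$ the largest number of edges containing a given set of $\ell$ vertices.

\begin{proposition}\label{prop:balanced}
Suppose $\cC\subseteq\cK$ satisfies $|\cC|\ge Nq^{-Lk}$, and $|\cC(K)|<\frac12\kappa^{-|K|}|\cC|$ whenever $|K|>k$. Then there is a nonempty $r$-uniform hypergraph $\sH$ on the vertex set $\cC$, all of whose edges are sunflowers, such that
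\[
\Delta_\ell(\sH)\le\left(\frac b{|\cC|}\right)^{\ell-1}\frac{A\,e(\sH)}{|\cC|}\qquad\text{for }1\le\ell\le r.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:decompose} to $\cC$ with $\rho=\kappa$. By hypothesis all cores have size at most $k$. Choose $i\le k$ so that the union $\cC^*$ of the pieces with cores of size $i$ has at least $|\cC|/(2k+2)$ members, and discard the other pieces. Give each remaining core $K$ the probability $\lambda(K)=|\cL_K|/|\cC^*|$.

Each link $\cL_K$ is a $\kappa$-spread family of sets of size $u\coloneqq w-i\ge1$, and
\[
|\cL_K|\ge\tfrac12\kappa^{-k}q^{-Lk}N\ge e^{-t}\binom nu,\qquad\text{where }t=2Lk\log q.
\]
Since $\mu\le k\log^3n$, Lemma \ref{lem:sharp} shows that $|\cL_K[H]|\ge\theta|\cL_K|$ with probability $1-o(1)$, where
\[
\theta=\delta^u\exp\left(-\frac{(1-\delta)u^2}{2\delta n}-\xi\right)\qquad\text{and}\qquad\xi=O(\delta k\log^3n).
\]
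We construct a random sunflower in $\cC^*$ in three stages.

\smallskip\noindent\emph{The partition.} Independently place each point of $[n]$ in each of the disjoint classes $H_1,\dots,H_r$ with probability $\delta$, and otherwise in a class $H_0$. Put $h=\delta n+\sqrt n\log n$. Call a core $K$ \emph{usable} if $K\subseteq H_0$ and, for all $1\le l\le r$,
\[
|H_l|\le h\qquad\text{and}\qquad|\cL_K[H_l]|\ge\theta|\cL_K|.
\]
The members of $\cL_K$ avoid $K$, so the last condition is independent of the event $K\subseteq H_0$. Conditioning on that event only makes the sizes $|H_l|$ stochastically smaller. Hence $K$ is usable with probability at least $2\beta$, where $\beta=\frac14(1-r\delta)^k$. It follows that, with probability at least $\beta$, the usable cores have total $\lambda$-measure at least $\beta$. We sample the partition conditioned on this event.

\smallskip\noindent\emph{The cores.} Write $g=g(k)$. Sample $2rg$ cores independently from $\lambda$ conditioned on being usable. Among any $rg$ samples, either some core occurs $r$ times, or more than $g\ge g(i)$ different cores occur. In both cases some $r$ of the samples have all pairwise intersections equal. So we can greedily find $g$ such $r$-tuples that use disjoint sets of sample positions. Let $(K_1,\dots,K_r)$ be one of these $g$ tuples, chosen uniformly.

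Let $I\subseteq[r]$ have size $\ell\ge1$, and fix cores $K'_l$ for $l\in I$. There are at most $(2rg)^\ell$ ways to choose $\ell$ distinct positions in order. So, given the partition,
\begin{equation}\label{eq:cores}
\P(K_l=K'_l\text{ for all }l\in I)\le\frac{(2rg)^\ell}{g}\prod_{l\in I}\frac{\lambda(K'_l)}\beta.
\end{equation}

\smallskip\noindent\emph{The extensions.} Independently choose $z_l$ uniformly from $\cL_{K_l}[H_l]$, and put $x_l=K_l\cup z_l$. The cores lie in $H_0$, and the sets $z_l$ are nonempty and lie in different classes. So $x_1,\dots,x_r$ are distinct members of $\cC^*$ and form a sunflower.

\smallskip
We now bound the probability that $x_l=y_l$ for all $l\in I$, where the $y_l=K'_l\cup z'_l$ are given members of $\cC^*$, each written as core and extension. This requires $z'_l\subseteq H_l$ and $|H_l|\le h$ for all $l\in I$. Consider the unconditioned partition, and reveal the class sizes first. We see that this requirement has probability at most
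\[
\frac{\bigl((h)_u\bigr)^\ell}{(n)_{\ell u}}=\delta^{\ell u}\exp\left(-\frac{\ell u^2}{2\delta n}+\frac{\ell^2u^2}{2n}+o(\delta\mu)\right)=\theta^\ell\exp\left(\binom\ell2\frac{u^2}n+\ell\xi+o(\delta\mu)\right),
\]
by \eqref{eq:falling}. Our conditioning of the partition multiplies this by at most $1/\beta$. Given the partition and $K_l=K'_l$, the probability that $z_l=z'_l$ is at most $1/(\theta|\cL_{K'_l}|)$. Together with \eqref{eq:cores}, these bounds give
\begin{align}
\P(x_l=y_l\text{ for all }l\in I)&\le\frac{(2r)^\ell g^{\ell-1}}{\beta^{\ell+1}|\cC^*|^\ell}\exp\left(\binom\ell2\mu+\ell\xi+o(\delta\mu)\right)\notag\\
&\le\frac{b^{\ell-1}}{|\cC|^\ell}\exp\bigl(O(\delta k\log^3n)\bigr).\label{eq:marginal}
\end{align}
In the last step we used $\binom\ell2\mu\le(\ell-1)r\mu/2=(\ell-1)\log M_0$.

It remains to pass to an unweighted hypergraph. Give each sunflower the probability that it equals $\{x_1,\dots,x_r\}$ as its weight. Sunflowers of weight less than $N^{-r}/2$ have total weight at most $1/2$. The others fall into at most $2rn$ classes, within each of which the weights differ by a factor of at most $2$. Let $\sH$ be a class of total weight at least $1/(4rn)$. Then $\Delta_\ell(\sH)/e(\sH)$ is at most $8rn\cdot r^\ell$ times the bound in \eqref{eq:marginal}. This proves the proposition, since $\log n+\delta k\log^3n=o(k/\log n)$.
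\end{proof}

\subsection{Applying the container lemma}

We use the hypergraph container lemma of \cite{BMS,ST}. The following form is an immediate consequence of the version stated in \cite{BMS2}.

\begin{lemma}[Container lemma]\label{lem:container}
There is $c=c(r)>0$ such that the following holds. Let $\sH$ be a nonempty $r$-uniform hypergraph on $v$ vertices, and let $b$ and $R$ be positive integers with $b\le cR$. Suppose that
\[
\Delta_\ell(\sH)\le\left(\frac bv\right)^{\ell-1}\frac{e(\sH)}R\qquad\text{for }1\le\ell\le r.
\]
Then there is a collection of at most $v^{rb}$ sets of vertices, each of size at most $v-cR$, such that every independent set of $\sH$ is contained in one of them.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:containers}]
We grow a tree of pairs $(\cS,\cC)$ from the root $(\emptyset,\cK)$. A pair is a leaf if $|\cC|\le\max\{Nq^{-Lk},B\}$. Any other pair receives children by one of two rules.

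\begin{itemize}
\item[(a)] Suppose some $K$ with $|K|>k$ has $|\cC(K)|\ge\frac12\kappa^{-|K|}|\cC|$. The pair then has one child, obtained by adding a $k$-subset of $K$ to $\cS$ and deleting $\cC(K)$ from $\cC$.
\item[(b)] Otherwise take the hypergraph $\sH$ of Proposition \ref{prop:balanced}, and apply Lemma \ref{lem:container} with $R=\lfloor|\cC|/A\rfloor$. This is allowed because $|\cC|>bA^2$ and $A\to\infty$. The children are the pairs $(\cS,\cC')$, where $\cC'$ runs over the resulting sets. There are at most $N^{rb}$ of them, and each has $|\cC'|\le(1-c/2A)|\cC|$.
\end{itemize}

If a sunflower-free family $\cF$ lies in $\langle\cS\rangle\cup\cC$, then it lies in the corresponding family of some child. This is clear under rule (a). Under rule (b) it holds because $\cF\cap\cC$ is independent in $\sH$. So the leaves have properties (2) and (3).

Since $N\le e^n$, rule (b) is used at most $2An/c+1$ times on any path from the root. The number of leaves is therefore at most
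\[
\exp\bigl(rbn(2An/c+1)\bigr)\le\exp(bA^2)=e^B.
\]

Finally, a set $K$ used in rule (a) satisfies
\[
\tfrac12\kappa^{-|K|}Nq^{-Lk}\le|\cC(K)|\le Nq^{-|K|},
\]
so $|K|\le2Lk$. Each use of this rule thus multiplies $|\cC|$ by at most $1-\frac12\kappa^{-2Lk}$. Hence $|\cS|\le2n\kappa^{2Lk}+1$ at every leaf. This is $q^{o(k)}$ because $L\log\kappa=o(\log q)$, which gives property (1).
\end{proof}

\section{Concluding remarks}

Our results express the random problem in terms of $\gamma_r$, but they give no new bound on $\gamma_r$ itself. In particular they do not decide whether $e^{\gamma_r}=O(r)$. They also do not determine the final size of the sunflower-free process, since Corollary \ref{cor:process} concerns only the first $e^{o(\mu\log n)}$ of its $N$ steps.

Theorem \ref{thm:structure} describes typical families only near the transition. For larger $M$, Theorem \ref{thm:count} suggests that the cores of a typical family behave like a nearly extremal sunflower-free family, but we have not proved this. It would also be interesting to treat the case where $n/w$ grows very slowly. Lemma \ref{lem:spread} is then unavailable, and some other way of finding disjoint extensions is needed.

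\appendix

\section{The construction}\label{app:construction}

We first bound the probability that random sets form a sunflower. A similar computation appears in \cite{BP}.

\begin{lemma}\label{lem:prob}
Let $u\le w$ and $n/2\le n'\le n$. The probability that $r$ independent uniformly random $u$-subsets of an $n'$-set have all pairwise intersections equal is at most
\[
\exp\left(-\binom r2\frac{u^2}n+O(\mu/q)\right).
\]
\end{lemma}

\begin{proof}
A given set of size $s$ lies in all $r$ sets with probability at most $(u/n')^{rs}$. Given this, the remainders are independent uniformly random $(u-s)$-subsets of a set of at most $n$ points. If the first $l-1$ remainders are disjoint, the $l$th avoids them with probability at most $\exp(-(l-1)(u-s)^2/n)$. Using $(u-s)^2\ge u^2-2us$ and $e^{r^2u/n}\le2$, we bound the total probability by
\[
\sum_{s\ge0}\frac{(n')^s}{s!}\left(\frac u{n'}\right)^{rs}2^s\exp\left(-\binom r2\frac{u^2}n\right)=\exp\left(-\binom r2\frac{u^2}n+\frac{2u^r}{(n')^{r-1}}\right).
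\]
Since $r\ge3$, the last term in the exponent is $O(w^3/n^2)=O(\mu/q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
In both parts, $r$ independent uniform members of the ambient family are distinct with probability at least $1/2$. So sampling without replacement increases the probability of a sunflower by a factor of at most $2$.

For part (1), note that $\binom r2\mu=(r-1)\log M_0$. By Lemma \ref{lem:prob}, the expected number of sunflowers is at most
\[
2M(M/M_0)^{r-1}e^{O(\mu/q)}=o(M).
\]

For part (2), fix $\gamma''\in(\gamma',\gamma)$ and an integer $a$ with $g(a)\ge e^{\gamma''a}$. Let $i'=a\lfloor i/a\rfloor$. Take the product of $\lfloor i/a\rfloor$ disjoint copies of a fixed extremal family of $a$-sets. This is a sunflower-free family $\cA$ of $i'$-subsets of a set $U\subseteq[n]$, with $|U|=O(i)=o(n)$ and $|\cA|\ge e^{\gamma''i'}$. Define
\[
\cK^*=\{x\in\cK:x\cap U\in\cA\}.
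\]
Each member of $\cA$ is the trace on $U$ of the same fraction of $\cK$, namely
\[
\frac{(w)_{i'}\,(n-w)_{|U|-i'}}{(n)_{|U|}}\ge\left(\frac w{en}\right)^{i'}\left(1-\frac2q\right)^{|U|}=q^{-(1+o(1))i}.
\]
This gives the required bound on $|\cK^*|$.

Suppose $r$ members of $\cK^*$ form a sunflower. Their traces on $U$ have all pairwise intersections equal, and they are not all distinct because $\cA$ is sunflower-free. Since the traces have the same size, they must all coincide. For independent uniform members of $\cK^*$ this has probability $|\cA|^{1-r}$. Now apply Lemma \ref{lem:prob} outside $U$, with $u=w-i'$ and $u^2/n\ge\mu-2i/q$. The expected number of sunflowers is at most
\[
2M\left(\frac M{M_0|\cA|}\right)^{r-1}e^{O((\mu+i)/q)}\le M\exp\bigl(-(r-1)(\gamma''-\gamma')i+o(i)\bigr)=o(M).\qedhere
\]
\end{proof}

\end{document}
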